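\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{Th}{Theorem}[subsection]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[Th]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the factorisation of Schur elements in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 20C08}

\begin{abstract}
Chlouveraki, Gramain and Jacon have shown that the Schur element of a partition factorises, up to sign, into the Schur element of its $e$-core and a specialised Ariki--Koike Schur element of its $e$-quotient. We give a short proof, which rests on one equality of finite sets on the abacus. It needs neither a comparison of different notions of hook nor the $a$-function, and it determines the sign.
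\end{abstract}

\maketitle

\section{Introduction}

Each irreducible character of the Hecke algebra of the symmetric group is labelled by a partition $\lambda$, and its Schur element is a $q$-analogue of the product of the hook lengths of $\lambda$. Given a positive integer $e$, the abacus splits $\lambda$ into its $e$-core $\lambda^\circ$ and its $e$-quotient $\ulambda$. Both have Schur elements of their own, since $\lambda^\circ$ is a partition and $\ulambda$ labels a character of an Ariki--Koike algebra of level $e$.

Chlouveraki, Gramain and Jacon \cite[Theorem 3.3.1]{CGJ} proved that, after a suitable normalisation and specialisation, the Schur element of $\lambda$ is the product of the other two, up to sign. Their proof starts from the formula of \cite{CJ} for Schur elements. They construct a bijection between the generalised hooks of \cite{CJ} and those of Bessenrodt, Gramain and Olsson, and follow it through scalings and shifts of symbols. They then apply the decomposition of hook lengths in \cite[Theorem 4.4]{BGO}, which depends on a further correspondence, built case by case. The remaining power of $q$ is found by a separate computation with the $a$-function.

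In this paper, we deduce the factorisation directly from the same formula of \cite{CJ}. That formula makes no reference to cores or quotients, and it is the only result that we quote. We order the beads of the abacus by the distance that they slide when the core is formed. This gives an equality of finite sets (Lemma \ref{key}). Taking a product over both sides shows that the Schur element of the $e$-quotient is the ratio of the values, before and after sliding, of a function $F$ which \emph{does not depend on $e$} (Proposition \ref{ratio}). The case $e=1$ gives the Schur elements of $\lambda$ and $\lambda^\circ$. The factorisation (Theorem \ref{main}) thus takes the form
$$\frac{F(\lambda)}{F(\emptyset)}=\frac{F(\lambda^\circ)}{F(\emptyset)}\cdot\frac{F(\lambda)}{F(\lambda^\circ)},$$
and its sign comes from reordering the beads. The decomposition of hook lengths and the additivity of the $a$-function, from which the theorem is derived in \cite{CGJ}, become consequences. We do not consider the separate statement \cite[Proposition 3.4.1]{CGJ} on cores of multipartitions.

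We end with the origins of the ideas used here. For $e=1$, our lemma is the classical description of the hook lengths in a row, due to Frame, Robinson and Thrall \cite{FRT} (see also \cite[I.1, Example 1]{Mac}), and $F$ is the usual expression for the $q$-hook product in $\beta$-numbers. In the language of unipotent degrees of $\mathrm{GL}_n(q)$, the factorisation goes back to Brou\'e and Malle \cite{BM, Mal}, and Malle and Navarro \cite[Theorem 9.1]{MN} obtained their relative hook formula from such degrees by setting $q=1$. The link with Schur elements is Malle's conjectural formula in $\beta$-numbers, proved in \cite{GIM, Mat}. Proposition \ref{ratio} is a specialised variant of that formula, in which the components may have different numbers of beads and no normalising constants appear. The regrouping of a Vandermonde-type product by residues is also used in gauge theory, where Maeda, Nakatsu, Takasaki and Tamakoshi \cite[\S 3.2]{MNTT}, following Nekrasov and Okounkov \cite{NO}, compare a partition with its core by means of infinite products. Our contribution is the ordering of the beads, which produces the hook factors, the power of $q$ and the sign in one finite computation.

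\section{Generalised hook lengths on the abacus}

In this section, we recall the abacus, read generalised hook lengths from it, and prove the lemma on which the paper rests. We write $\N=\Z_{\geq 0}$ and fix $e\in\Z_{>0}$.

\subsection{Cores and quotients}\label{cores}

A \emph{$\beta$-set} is a finite subset $X$ of $\N$. We call the elements of $X$ \emph{beads} and those of $\N\setminus X$ \emph{gaps}. The set $X$ represents the partition $\lambda$ whose $a$-th part is the number of gaps smaller than the $a$-th largest bead. Zero parts are allowed. If $X$ has $m$ elements, then $|\lambda|=\sum_{x\in X}x-\binom m2$.

For $1\leq i\leq e$, the $i$-th \emph{runner} is the set $i-1+e\N$, read in increasing order. Let $m_i$ be the number of beads on it, and set
$$c_i:=em_i+i-1.$$
The \emph{weight} $w(x)$ of a bead $x$ is the number of gaps that precede it on its runner. The weights of the beads on the $i$-th runner, from the last bead to the first, form a partition $\lambda^i$, and $\ulambda=(\lambda^1,\ldots,\lambda^e)$ is the \emph{$e$-quotient} of $\lambda$. Sliding all beads to the start of their runners takes $x$ to
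$$x^\circ:=x-ew(x).$$
The resulting $\beta$-set $X^\circ$ represents the \emph{$e$-core} $\lambda^\circ$ of $\lambda$. In particular, $|\lambda|=|\lambda^\circ|+e|\ulambda|$, where $|\ulambda|=\sum_i|\lambda^i|$. Sliding may change the relative order of the beads in $\N$. The sign of this permutation is the usual \emph{$e$-sign} of $\lambda$:
$$\varepsilon:=(-1)^{\#\{(x,y)\in X^2\,\mid\, x>y,\ x^\circ<y^\circ\}}.$$

\begin{exa}\label{running}
We use the running example of \cite{CGJ}, namely $\lambda=(3,2,1,1,1)$, $X=\{0,2,3,4,6,8\}$ and $e=3$. The beads are boxed:
$$\begin{array}{lccccc}
\text{runner }3: & \boxed{2} & 5 & \boxed{8} & 11 & \cdots\\[2pt]
\text{runner }2: & 1 & \boxed{4} & 7 & 10 & \cdots\\[2pt]
\text{runner }1: & \boxed{0} & \boxed{3} & \boxed{6} & 9 & \cdots
\end{array}$$
The beads $8$ and $4$ have weight $1$ and slide to $5$ and $1$. The others have weight $0$. Thus $\ulambda=(\emptyset,(1),(1))$, $\lambda^\circ=(1,1)$, $(c_1,c_2,c_3)=(9,4,8)$ and $\varepsilon=(-1)^3$.
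\end{exa}

\subsection{Hook lengths}

Let $[\mu]:=\{(a,b)\mid a\geq 1,\ 1\leq b\leq\mu_a\}$ be the diagram of a partition $\mu$, and let $\mu'$ be its conjugate. If $\lambda^i$ and $\lambda^j$ are components of a multipartition and $(a,b)\in[\lambda^i]$, the \emph{generalised hook length} of \cite{CJ} is
$$h^{i,j}_{a,b}:=\lambda^i_a-a+(\lambda^j)'_b-b+1.$$

Take for $\ulambda$ the $e$-quotient above. The $a$-th largest bead $x$ on the $i$-th runner is preceded there by $m_i-a$ beads and $\lambda^i_a$ gaps. The $b$-th gap $g$ on the $j$-th runner is preceded there by $b-1$ gaps and by the $m_j-(\lambda^j)'_b$ beads of weight less than $b$. Hence
\begin{equation}\label{dictionary}
x=c_i+e(\lambda^i_a-a),\qquad g=c_j+e\big(b-1-(\lambda^j)'_b\big),\qquad x-g=e\,h^{i,j}_{a,b}+c_i-c_j.
\end{equation}
The condition $(a,b)\in[\lambda^i]$ says that $b\leq w(x)$. In other words, $g$ belongs to
$$G(x):=\text{the set formed by the first $w(x)$ gaps of each of the $e$ runners.}$$

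\subsection{Ordering the beads by weight}\label{order}

Number the beads $x_1,\ldots,x_m$ so that their weights $w_u:=w(x_u)$ satisfy $w_1\geq\cdots\geq w_m$, listing beads of equal weight in decreasing order.

\begin{lemma}\label{key}
For $1\leq u\leq m$, we have
$$G(x_u)\ \sqcup\ \{x_v\mid v>u\}\ =\ \{0,1,\ldots,ew_u-1\}\ \sqcup\ \{x_v^\circ+ew_u\mid v>u\}.$$
\end{lemma}

\begin{proof}
Fix a runner, number its places $1,2,\ldots$, and let $k$ be the number of beads $x_v$ on it with $v>u$. Weights increase weakly along a runner, so these are its first $k$ beads. We show that each side fills exactly the first $k+w_u$ places of the runner.

The $t$-th bead $x$ of the runner is in place $t+w(x)$. We have $w(x)\leq w_u$ if $t\leq k$, and $w(x)\geq w_u$ if $t>k$. So the first $k+w_u$ places contain the first $k$ beads and no others, and the remaining $w_u$ of these places are the first $w_u$ gaps. This deals with the left-hand side.

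On the right-hand side, $\{0,\ldots,ew_u-1\}$ fills the places $1,\ldots,w_u$. Our $k$ beads slide to the places $1,\ldots,k$, and adding $ew_u$ moves them to the places $w_u+1,\ldots,w_u+k$.
\end{proof}

\begin{exa}
In Example \ref{running}, we have $(x_1,\ldots,x_6)=(8,4,6,3,2,0)$ and $G(8)=G(4)=\{1,5,9\}$. For $u=1$, the lemma reads
$$\{1,5,9\}\sqcup\{4,6,3,2,0\}=\{0,1,2\}\sqcup\{4,9,6,5,3\}.$$
\end{exa}

\section{Schur elements of cores and quotients}

\subsection{Generic Schur elements}

Let $l\in\Z_{>0}$. The \emph{Ariki--Koike algebra} of type $G(l,1,n)$ is the algebra over $\Z[q^{\pm1},Q_1^{\pm1},\ldots,Q_l^{\pm1}]$ generated by $T_0,\ldots,T_{n-1}$, subject to the braid relations of type $B_n$ and to
$$(T_0-Q_1)\cdots(T_0-Q_l)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\leq i<n).$$
For $l=1$, it is the Hecke algebra of $\mathfrak S_n$. Over the field of fractions, its irreducible characters $\chi^{\ulambda}$ are labelled by the $l$-tuples of partitions $\ulambda$ with $|\ulambda|=n$. The \emph{Schur elements} $s_{\ulambda}$ are defined by $\tau=\sum_{\ulambda}\chi^{\ulambda}/s_{\ulambda}$, where $\tau$ is the symmetrising trace of \cite{BreMa, MaMa}. As in \cite{CGJ}, we put $\tilde s_{\ulambda}:=(q-1)^{n}s_{\ulambda}$. For $n=0$, both elements equal $1$.

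\begin{Th}[{\cite[Theorem 3.2]{CJ}}]
Let $\bar\lambda$ be the partition formed by all the parts of $\ulambda$, and let $N(\bar\lambda):=\sum_{v\geq1}(v-1)\bar\lambda_v$. Then
$$\tilde s_{\ulambda}=(-1)^{n(l-1)}q^{-N(\bar\lambda)}\prod_{1\leq i,j\leq l}\ \prod_{(a,b)\in[\lambda^i]}\big(q^{h^{i,j}_{a,b}}Q_iQ_j^{-1}-1\big).$$
\end{Th}

The product has $nl$ factors, so we can remove the sign by working with
\begin{equation}\label{sigma}
\sigma_{\ulambda}:=(-1)^{|\ulambda|}\,\tilde s_{\ulambda}=q^{-N(\bar\lambda)}\prod_{1\leq i,j\leq l}\ \prod_{(a,b)\in[\lambda^i]}\big(1-q^{h^{i,j}_{a,b}}Q_iQ_j^{-1}\big).
\end{equation}
For $l=1$, this element does not involve $Q_1$.

\subsection{Specialised Schur elements}

We return to the notation of \S\ref{cores}, so that $\ulambda$ is the $e$-quotient of $\lambda$ and $l=e$. Let $\theta$ be the specialisation given by
$$\theta(q)=q^e,\qquad\theta(Q_i)=q^{c_i}\quad(1\leq i\leq e).$$
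Write $(q)_y:=(1-q)(1-q^2)\cdots(1-q^y)$, with $(q)_0=1$. For distinct $y_1,\ldots,y_m\in\N$, set
$$F(y_1,\ldots,y_m):=\frac{\prod_{u}(q)_{y_u}}{\prod_{u<v}(q^{y_v}-q^{y_u})}\ \in\ \Q(q)^\times.$$
This function is alternating in its arguments.

\begin{Prop}\label{ratio}
For any numbering $x_1,\ldots,x_m$ of the beads of $X$, we have
$$\theta(\sigma_{\ulambda})=\frac{F(x_1,\ldots,x_m)}{F(x_1^\circ,\ldots,x_m^\circ)}.$$
\end{Prop}

\begin{proof}
The ratio does not depend on the numbering, so we take that of \S\ref{order}. Then $\bar\lambda=(w_1,\ldots,w_m)$ and $N(\bar\lambda)=\sum_{u<v}w_v$. By \eqref{dictionary} and \eqref{sigma},
\begin{equation}\label{start}
\theta(\sigma_{\ulambda})=\prod_{u<v}q^{-ew_v}\cdot\prod_{u}\prod_{g\in G(x_u)}(1-q^{x_u-g}).
\end{equation}
Taking the product of $1-q^{x_u-y}$ over the elements $y$ of each side of Lemma \ref{key} gives
$$\prod_{g\in G(x_u)}(1-q^{x_u-g})\cdot\prod_{v>u}(1-q^{x_u-x_v})=\frac{(q)_{x_u}}{(q)_{x_u^\circ}}\cdot\prod_{v>u}(1-q^{x_u^\circ-x_v^\circ}).$$
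We substitute this into \eqref{start} and use $q^{-ew_v}=q^{x_v^\circ}/q^{x_v}$ to obtain
\[
\theta(\sigma_{\ulambda})=\prod_u\frac{(q)_{x_u}}{(q)_{x_u^\circ}}\cdot\prod_{u<v}\frac{q^{x_v^\circ}-q^{x_u^\circ}}{q^{x_v}-q^{x_u}}.\qedhere
\]
\end{proof}

\subsection{The factorisation in type $A$}

We can now prove \cite[Theorem 3.3.1]{CGJ}, for an arbitrary $\beta$-set and with an explicit sign. In that paper, the tuples $(m_i)$ and $(c_i)$ are denoted by $\mathbf s$ and $\tilde{\mathbf s}$, and $\theta$ by $\theta_{e,\tilde{\mathbf s}}$.

\begin{Th}\label{main}
Let $e\in\Z_{>0}$, let $\lambda$ be a partition, and let $X$ be a $\beta$-set representing $\lambda$. Let $\lambda^\circ$, $\ulambda$, $\varepsilon$ and $\theta$ be the associated $e$-core, $e$-quotient, $e$-sign and specialisation. Then
$$\tilde s_\lambda=(-1)^{(e-1)|\ulambda|}\,\varepsilon\cdot\tilde s_{\lambda^\circ}\cdot\theta(\tilde s_{\ulambda}).$$
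\end{Th}

\begin{proof}
This time, number the beads so that $x_1>\cdots>x_m$, and set $F_0:=F(m-1,\ldots,1,0)$. On an abacus with one runner, a partition is its own quotient, the specialisation fixes $q$, and the beads slide to $m-1,\ldots,1,0$ without changing order. Proposition \ref{ratio} with one runner, applied to $X$ and to $X^\circ$, therefore gives
$$\sigma_\lambda=\frac{F(x_1,\ldots,x_m)}{F_0}\qquad\text{and}\qquad\sigma_{\lambda^\circ}=\varepsilon\,\frac{F(x_1^\circ,\ldots,x_m^\circ)}{F_0},$$
where $\varepsilon$ comes from putting $x_1^\circ,\ldots,x_m^\circ$ in decreasing order. By the same proposition with $e$ runners,
\begin{equation}\label{final}
\sigma_\lambda=\varepsilon\,\sigma_{\lambda^\circ}\,\theta(\sigma_{\ulambda}).
\end{equation}
This is the assertion, because $|\lambda|-|\lambda^\circ|-|\ulambda|=(e-1)|\ulambda|$.
\end{proof}

\begin{exa}
In Example \ref{running}, the differences $x-g$ with $g\in G(x)$ are $7,3,-1$ for $x=8$ and $3,-1,-5$ for $x=4$. Formulas \eqref{sigma} and \eqref{start} give
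\begin{align*}
\sigma_\lambda&=q^{-11}(1-q)^3(1-q^2)(1-q^3)^2(1-q^5)(1-q^7),\\
\sigma_{\lambda^\circ}&=q^{-1}(1-q)(1-q^2),\\
\theta(\sigma_{\ulambda})&=-q^{-10}(1-q)^2(1-q^3)^2(1-q^5)(1-q^7),
\end{align*}
in agreement with \eqref{final}, since $\varepsilon=-1$.
\end{exa}

\subsection{Consequences for hook lengths and the $a$-function}

We conclude by recovering \cite[Corollary 2.3.3 and Proposition 2.4.1]{CGJ}. Let $\mathcal{HL}(\lambda)$ be the multiset of hook lengths of $\lambda$. Define $a(\lambda)$ and $a_\theta(\ulambda)$ to be the negatives of the valuations in $q$ of $s_\lambda$ and $\theta(s_{\ulambda})$.

\begin{Cor}
We have $a(\lambda)=a(\lambda^\circ)+a_\theta(\ulambda)$ and, as multisets,
$$\mathcal{HL}(\lambda)=\mathcal{HL}(\lambda^\circ)\ \sqcup\ \big\{\,|e\,h^{i,j}_{a,b}+c_i-c_j|\ :\ 1\leq i,j\leq e,\ (a,b)\in[\lambda^i]\,\big\}.$$
\end{Cor}

\begin{proof}
For the first equality, take valuations in \eqref{final}. For the second, note that the differences $x-g$ in \eqref{dictionary} are non-zero. By \eqref{sigma} and \eqref{final}, the products of $1-q^h$ over the two multisets agree up to a sign and a power of $q$. Such a product determines its multiset of positive exponents: the largest exponent is the largest multiplicative order of a complex root, and we can cancel the corresponding factor and repeat.
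\end{proof}

\begin{thebibliography}{MNTT}

\bibitem[BGO]{BGO} C.~Bessenrodt, J.-B.~Gramain and J.~B.~Olsson, \emph{Generalized hook lengths in symbols and partitions}, J. Algebraic Combin. \textbf{36} (2012), 309--332.

\bibitem[BreMa]{BreMa} K.~Bremke and G.~Malle, \emph{Reduced words and a length function for $G(e,1,n)$}, Indag. Math. \textbf{8} (1997), 453--469.

\bibitem[BM]{BM} M.~Brou\'e and G.~Malle, \emph{Zyklotomische Heckealgebren}, Ast\'erisque \textbf{212} (1993), 119--189.

\bibitem[CGJ]{CGJ} M.~Chlouveraki, J.-B.~Gramain and N.~Jacon, \emph{Generalised hook lengths and Schur elements for Hecke algebras}, arXiv:2406.19313.

\bibitem[CJ]{CJ} M.~Chlouveraki and N.~Jacon, \emph{Schur elements for the Ariki--Koike algebra and applications}, J. Algebraic Combin. \textbf{35} (2012), 291--311; arXiv:1105.5910.

\bibitem[FRT]{FRT} J.~S.~Frame, G.~de~B.~Robinson and R.~M.~Thrall, \emph{The hook graphs of the symmetric group}, Canad. J. Math. \textbf{6} (1954), 316--324.

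\bibitem[GIM]{GIM} M.~Geck, L.~Iancu and G.~Malle, \emph{Weights of Markov traces and generic degrees}, Indag. Math. \textbf{11} (2000), 379--397.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MNTT]{MNTT} T.~Maeda, T.~Nakatsu, K.~Takasaki and T.~Tamakoshi, \emph{Five-dimensional supersymmetric Yang--Mills theories and random plane partitions}, arXiv:hep-th/0412327.

\bibitem[Mal]{Mal} G.~Malle, \emph{Unipotente Grade imprimitiver komplexer Spiegelungsgruppen}, J. Algebra \textbf{177} (1995), 768--826.

\bibitem[MaMa]{MaMa} G.~Malle and A.~Mathas, \emph{Symmetric cyclotomic Hecke algebras}, J. Algebra \textbf{205} (1998), 275--293.

\bibitem[MN]{MN} G.~Malle and G.~Navarro, \emph{Blocks with equal height zero degrees}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6647--6669.

\bibitem[Mat]{Mat} A.~Mathas, \emph{Matrix units and generic degrees for the Ariki--Koike algebras}, J. Algebra \textbf{281} (2004), 695--730.

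\bibitem[NO]{NO} N.~Nekrasov and A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 525--596.

\end{thebibliography}

\end{document}
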